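\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{repmain}{Theorem \ref{thm:main}}
\newtheorem*{repsmall}{Theorem \ref{thm:small}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sbs}{\subseteq}
\newcommand{\one}{\mathsf{1}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\covN}{\mathrm{cov}(\mathcal{N})}
\newcommand{\inj}{\mathbin{\widehat{\otimes}_\varepsilon}}

\begin{document}

\title[Compact Operators without the RNP]{Spaces of Compact Operators without the Radon-Nikod\'ym Property}
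\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We construct Banach spaces $X$ and $Y$ such that $X^*$ and $Y$ have the Radon-Nikod\'ym property and every operator from $X$ to $Y$ is compact, but $K(X,Y)$ fails the Radon-Nikod\'ym property. Hence separability cannot be removed from the 1979 theorem of Diestel and Morrison. The example also answers a question of Randrianantoanina. Whether $X$ can have density $\aleph_1$ is independent of ZFC.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
A Banach space $Y$ has the \emph{Radon-Nikod\'ym property} (RNP) if every operator $L^1[0,1] \to Y$ is \emph{representable}, that is, given by integration against a bounded, strongly measurable function. Write $L(X,Y)$ and $K(X,Y)$ for the spaces of bounded and of compact operators between nonzero Banach spaces. Both $X^*$ and $Y$ embed into $K(X,Y)$, so they must have the RNP if $K(X,Y)$ does. The converse is false, since the diagonal operators in $K(\ell^2,\ell^2)$ form a copy of $c_0$. This copy comes from the partial sums of a noncompact operator, and one is led to ask whether noncompact operators are the only obstruction.

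\begin{question} \label{q:DM}
Suppose $X^*$ and $Y$ have the RNP and $L(X,Y) = K(X,Y)$. Must $K(X,Y)$ have the RNP?
\end{question}

Diestel and Morrison proved in 1979 that the answer is yes for separable $X$. Andrews and Randrianantoanina took up the problem of removing separability, and did so under various additional hypotheses.

\begin{theorem}[\cite{DM}; \cite{A}; \cite{R}, Theorem 2] \label{thm:known}
Question \ref{q:DM} has a positive answer in each of the following cases.
\begin{itemize}
\item $X$ is separable (Diestel-Morrison).
\item $Y$ is a dual space, or every bounded, norm separable subset of $X^*$ has weak*-metrizable weak*-closure (Andrews).
\item $Y$ is weakly sequentially complete, or $X$ has Pe\l czy\'nski's property (u) (Randrianantoanina).
\end{itemize}
\end{theorem}

Randrianantoanina also proved analogues for the analytic RNP and the near RNP when $X$ is separable, and for the weak RNP when $Y$ is a dual space. These three properties are consequences of the RNP, and we recall them in Section \ref{sec:prelims}. His article ends with the symmetric question below. It is posed there for these weaker properties, among others, with the remark that it is open even for the RNP. The subscript $w^*$ indicates weak*-to-weak continuous operators.

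\begin{question}[\cite{R}] \label{q:R}
Suppose $H$ and $Y$ have the RNP and $L_{w^*}(H^*,Y) = K_{w^*}(H^*,Y)$. Must $K_{w^*}(H^*,Y)$ have the RNP? What if the RNP is replaced throughout by the analytic, near, or weak RNP?
\end{question}

We answer both questions negatively. In our example, the equality $L(X,Y) = K(X,Y)$ comes from a property of $X$ alone.

\begin{definition}
A Banach space $X$ \textbf{forces} $\boldsymbol{c_0}$ if every operator from $X$ to a Banach space containing no isomorphic copy of $c_0$ is compact.
\end{definition}

We will use three simple facts about this notion.
\begin{itemize}
\item It passes to quotients.
\item An infinite-dimensional space that forces $c_0$ contains $c_0$, as its identity is not compact.
\item If $X$ forces $c_0$, then $X^*$ has the Schur property. Indeed, a weakly null sequence in $X^*$ defines a weakly compact operator $X \to c_0$. This operator factors through a reflexive space (\cite{DFJP}), so it is compact, and the sequence is norm null.
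\end{itemize}

Recall that $X$ is an \emph{Asplund space} if $X^*$ has the RNP. For a subspace $H \sbs X^*$, we identify the injective tensor product $H \inj Y$ with the closure of $H \otimes Y$ in $K(X,Y)$.

\begin{repmain}
Let $Y$ be a Banach space that contains no copy of $c_0$ and whose dual is isomorphic to $\ell^1$. Then there are an Asplund space $X$ of density $\cc$ that forces $c_0$ and a separable closed subspace $H \sbs X^*$ with the following property. Every closed subspace $M$ with $H \inj Y \sbs M \sbs K(X,Y)$ fails the RNP, the Krein-Milman property, the weak RNP, the near RNP, and, for complex scalars, the analytic RNP.
\end{repmain}

\begin{corollary} \label{cor:DM}
Question \ref{q:DM} has a negative answer, even when $Y^*$ is separable. So do its analogues for the analytic, near, and weak RNP.
\end{corollary}

\begin{proof}
Bourgain and Delbaen constructed a space $Y$ with the RNP whose dual is isomorphic to $\ell^1$ (it is the second of the two examples in \cite{BD}). Its complexification has the same properties. A space with the RNP contains no copy of $c_0$, so Theorem \ref{thm:main} applies, and $L(X,Y) = K(X,Y)$ because $X$ forces $c_0$.
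\end{proof}

\begin{corollary}
All four parts of Question \ref{q:R} have a negative answer, even when $H$ and $Y$ are separable spaces with the RNP and $H$ has the Schur property.
\end{corollary}

\begin{proof}
Take $Y$ as in the last proof and $H$ from Theorem \ref{thm:main}. The space $H$ inherits the RNP and the Schur property from $X^*$. The adjoint of any $T \in L_{w^*}(H^*,Y)$ is a weakly compact operator $Y^* \to H$, so $T$ is compact. Since $Y$ has a basis (Theorem \ref{thm:JRZ}), $K_{w^*}(H^*,Y) = H \inj Y$.
\end{proof}

Our second result is a positive one, and it shows that ZFC does not provide an example of density less than $\cc$. Let $\covN$ be the least number of Lebesgue null sets needed to cover $\R$.

\begin{repsmall}
Question \ref{q:DM} has a positive answer whenever the density of $X$ is less than $\covN$.
\end{repsmall}

\begin{corollary}
The restriction of Question \ref{q:DM} to spaces $X$ of density $\aleph_1$ is independent of ZFC.
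\end{corollary}

\begin{proof}
Under the continuum hypothesis, the space $X$ in Corollary \ref{cor:DM} has density $\aleph_1$. Under Martin's axiom with $\cc > \aleph_1$, we have $\covN = \cc$ (\cite{BJ}), and Theorem \ref{thm:small} applies.
\end{proof}

\subsection{Related Work}
Bourgain and Pisier used $\mathcal{L}_\infty$-spaces to show that the projective tensor product does not preserve the RNP (\cite{BPi}). For separable $X$, further sufficient conditions for $L(X,Y)$ to have the RNP are given in \cite{Daher}.

Several of our tools adapt known ones. Section \ref{sec:interp} is the interpolation scheme of Davis, Figiel, Johnson, and Pe\l czy\'nski (\cite{DFJP}) in quotient form and with a $c_0$-sum. For its use with Asplund sets, see \cite{Heinrich} and \cite{Stegall}. The space in Proposition \ref{prop:embed} is modeled on the spaces of weak*-continuous little H\"older functions that appear in \cite{Kalton} as preduals of Lipschitz free spaces. Its proof is a Lipschitz version of the disjointification behind Pe\l czy\'nski's theorem that $C(K)$ has property (V) (\cite{Pel}). Attaching new vectors to a separable space along an almost disjoint family, as we do in Section \ref{sec:main}, goes back to Johnson and Lindenstrauss (\cite{JL}).

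\section{Preliminaries and Notation} \label{sec:prelims}
Scalars may be real or complex. Operators are bounded and linear, and $B_X$ is the closed unit ball of $X$. Our reference for the RNP is \cite{DU}. We use that bounded martingales in a space with the RNP converge almost everywhere, and that $X$ is Asplund if and only if each of its separable subspaces has separable dual. A bounded subset $W$ of a Banach space $E$ is an \textbf{Asplund set} if, for every countable $D \sbs W$, the set $\{\psi|_D : \psi \in E^*\}$ is separable in $\ell^\infty(D)$. Every bounded subset of an Asplund space is an Asplund set.

Let $M$ be a Banach space. The other properties in Theorem \ref{thm:main} are as follows.
\begin{itemize}
\item $M$ has the \emph{Krein-Milman property} if each of its nonempty closed bounded convex subsets has an extreme point.
\item $M$ has the \emph{weak RNP} if every absolutely continuous $M$-valued measure of bounded variation on a complete probability space has a Pettis integrable density.
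\item $M$ has the \emph{near RNP} (\cite{KPRU}) if an operator $A: L^1 \to M$ is representable whenever $AD$ is representable for every Dunford-Pettis operator $D: L^1 \to L^1$. Here $D$ is Dunford-Pettis if it maps weakly compact sets to compact sets.
\item A complex space $M$ has the \emph{analytic RNP} if bounded holomorphic functions from the disk to $M$ have radial limits almost everywhere. By Edgar's theorem (\cite{Edgar}), in such a space every bounded martingale of the form $\sum_{k=1}^n z_k d_k(z_1,\dots,z_{k-1})$, $z \in \T^\N$, converges almost everywhere.
\end{itemize}

We need two more classical results.

\begin{theorem}[\cite{BP}] \label{thm:BP}
Let $Z$ be a Banach space containing no copy of $c_0$. If $z_n \in Z$ and the sums $\sum_{n \in F} z_n$ over finite sets $F \sbs \N$ are uniformly bounded, then $\|z_n\| \to 0$.
\end{theorem}

\begin{theorem}[\cite{JRZ}, Theorem 1.4] \label{thm:JRZ}
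If $Y^*$ has a basis, then $Y$ has a shrinking basis, that is, one whose coefficient functionals form a basis of $Y^*$.
\end{theorem}

\section{Interpolation with a \texorpdfstring{$c_0$}{c0}-Sum} \label{sec:interp}
In this section, $E$ is a Banach space and $W \sbs B_E$ is closed and absolutely convex. We build a space that inherits two properties of the set $W$. The result, Theorem \ref{thm:interp}, is applied once in each of the next two sections.

\begin{definition}
For $k \geq 1$, put $C_k := 2^kW \cap 2^{-k}B_E$, and let $E_k$ be the span of $W$ normed so that its closed unit ball is $C_k$. This is a Banach space. The summation map $q: (\bigoplus_k E_k)_{c_0} \to E$, $q((x_k)_k) = \sum_k x_k$, is a contraction. We define $\boldsymbol{[W]}$ to be the range of $q$ with the quotient norm.
\end{definition}

Thus $[W]$ is a Banach space, the inclusion $[W] \to E$ is a contraction, and $C_1 + \dots + C_k \sbs B_{[W]}$ for every $k$. In particular, $W \sbs 2C_1 \sbs 2B_{[W]}$. The span of $W$ is dense in $[W]$.

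\begin{lemma} \label{lem:interp}
Let $k \geq 1$.
\begin{enumerate}
\item \label{it:top} If $w \in W$ and $\|w\|_E \leq 4^{-k}$, then $\|w\|_{[W]} \leq 2^{-k}$. Consequently, $E$ and $[W]$ induce the same topology on $W$, and $[W]$ is separable if $E$ is.
\item \label{it:approx} For every $\varphi \in B_{[W]^*}$, there is $\psi \in E^*$ with $\|\psi\| \leq 2^k$ and $|\varphi - \psi| \leq 2^{-k}$ on $W$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (\ref{it:top}), we have $2^kw \in C_k$. The consequences follow by applying this to $(w-w')/2$ for $w,w' \in W$.

For (\ref{it:approx}), let $p$ be the gauge of $W$ and norm $\mathrm{span}(W) \times E$ by $\max\{2^{-k}p(u),2^k\|v\|_E\}$. Since $|\varphi| \leq 1$ on $C_k$, the functional $(x,x) \mapsto \varphi(x)$ has norm at most 1 on the diagonal. A Hahn-Banach extension has the form $(u,v) \mapsto \chi(u) + \psi(v)$ with $|\chi| \leq 2^{-k}p$ and $\|\psi\| \leq 2^k$. On $W$ we have $\varphi - \psi = \chi$.
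\end{proof}

\begin{theorem} \label{thm:interp}
The space $[W]$ has the following properties.
\begin{enumerate}
\item \label{it:Asplund} If $W$ is an Asplund set in $E$, then $[W]$ is an Asplund space.
\item \label{it:compact} Let $Z$ contain no copy of $c_0$. If an operator $U: [W] \to Z$ maps $W$ to a relatively compact set, then $U$ is compact.
\end{enumerate}
\end{theorem}

\begin{proof}
(\ref{it:Asplund}) Let $X_0 \sbs [W]$ be a separable subspace and $D$ a countable dense subset of its open unit ball. Write each $x \in D$ as a series $\sum_k x_k$ converging in $[W]$ with $x_k \in C_k$, and put $D_k := \{x_k : x \in D\} \sbs 2^kW$. For every $\varphi \in [W]^*$,
\begin{equation} \label{eq:sandwich}
\|\varphi|_{X_0}\| \leq \sum_{k=1}^\infty \sup_{D_k}|\varphi| \leq \|\varphi\|,
\end{equation}
where the second inequality holds because the $C_k$ are balanced and $C_1 + \dots + C_k \sbs B_{[W]}$. Let $F_k$ be the closure of $\{\psi|_{D_k} : \psi \in E^*\}$ in $\ell^\infty(D_k)$. It is separable by hypothesis, and it contains $\varphi|_{D_k}$ by Lemma \ref{lem:interp}(\ref{it:approx}). So $\varphi \mapsto (\varphi|_{D_k})_k$ maps $[W]^*$ into the separable space $(\bigoplus_k F_k)_{\ell^1}$. By the first inequality in \eqref{eq:sandwich}, $X_0^*$ is a continuous image of the range of this map. Hence $X_0^*$ is separable.

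(\ref{it:compact}) Let $Q_n$ be the projection of the $c_0$-sum onto its first $n$ summands. Each $UqQ_n$ is compact because $C_k \sbs 2^kW$. If $\|Uq(I-Q_n)\|$ did not tend to 0, there would be unit vectors $v_j$ with disjoint finite supports and $\inf_j \|Uqv_j\| > 0$, contrary to Theorem \ref{thm:BP}. Therefore $Uq$ is compact. So is $U$, since $q$ is a quotient map onto $[W]$.
\end{proof}

\section{Separable Spaces that Force \texorpdfstring{$c_0$}{c0}} \label{sec:G}
Here we prove Theorem \ref{thm:G}, which supplies the separable building block of the example.

\begin{prop} \label{prop:embed}
Every Banach space with separable dual embeds isomorphically into a space that has separable dual and forces $c_0$.
\end{prop}

\begin{proof}
Suppose $Y^*$ is separable. Let $K$ be $B_{Y^*}$ with its weak* topology, and set
$$W := \{f \in B_{C(K)} : |f(s)-f(t)| \leq \|s-t\| \text{ for all } s,t \in K\}.$$
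The canonical isometry $Y \to C(K)$ maps $B_Y$ into $W$, so it is an isomorphic embedding into $[W]$.

Let $(t_i)$ be norm dense in $K$ and let $\eps > 0$. Closed balls are weak*-closed, so $K$ can be partitioned into Borel sets $A_i \sbs \{t : \|t-t_i\| \leq \eps\}$. For $\mu \in C(K)^*$ and $f \in W$, we have $|\mu(f) - \sum_i \mu(A_i)f(t_i)| \leq \eps\|\mu\|$. Thus every functional is approximated uniformly on $W$ by linear combinations of the evaluations at the $t_i$, and $W$ is an Asplund set. By Lemma \ref{lem:interp}(\ref{it:top}) and Theorem \ref{thm:interp}(\ref{it:Asplund}), $[W]$ has separable dual.

Let $U: [W] \to Z$ be a contraction, where $Z$ contains no copy of $c_0$. By Theorem \ref{thm:interp}(\ref{it:compact}), it remains to prove that $U(W)$ is relatively compact. Suppose instead that some sequence in $W$ has uniformly separated images. The functions are 1-Lipschitz and $K$ is norm separable, so a subsequence converges pointwise. Halving the differences of consecutive terms, we get a pointwise null sequence in $W$ whose images are bounded away from 0. The positive and negative parts of the real and imaginary parts of a member of $W$ are in $W$. Hence there are $\delta \in (0,1)$ and $f_n \in W$ with
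$$f_n \geq 0, \qquad f_n \to 0 \text{ pointwise}, \qquad \|Uf_n\| \geq \delta.$$
Choose $\varphi_n \in U^*(B_{Z^*})$ with $|\varphi_n(f_n)| \geq \delta$. Fix $k$ with $2^{-k} \leq \delta/12$, and put $\eps := 2^{-k}\delta/4$. Lemma \ref{lem:interp}(\ref{it:approx}) gives measures $\mu_n$ with $\|\mu_n\| \leq 2^k$ and $|\varphi_n - \mu_n| \leq 2^{-k}$ on $W$.

We pass to a subsequence three times. First, we arrange that $|\mu_n|$ converges weak* to a measure $\nu$. Next, by dominated convergence, we arrange that $\sum_n \int f_n \, d\nu < \delta/4$. Finally, choosing each index large enough in terms of the previous ones, we arrange that
\begin{equation} \label{eq:earlier}
\sum_{i<n} \int f_i \, d|\mu_n| < \delta/4 \quad \text{for all } n.
\end{equation}
Put $u_0 := 0$, $u_n := \max\{f_1,\dots,f_n\} \in W$, and
$$g_n := (u_n - u_{n-1} - \eps)^+ = (f_n - u_{n-1} - \eps)^+ \in 2W.$$
Then $f_n - g_n \in 3W$ and $0 \leq f_n - g_n \leq \eps + \sum_{i<n} f_i$. By \eqref{eq:earlier},
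$$|\varphi_n(f_n-g_n)| \leq 3 \cdot 2^{-k} + 2^k\eps + \delta/4 \leq 3\delta/4.$$
Therefore $\|Ug_n\| \geq \delta/4$ for all $n$.

On the other hand, the increments $u_n - u_{n-1}$ are nonnegative and their sum is at most 1. So $\sum_n g_n \leq 1$, and at any given point at most $1/\eps$ of the $g_n$ are nonzero. It follows that $\sum_n |g_n(s)-g_n(t)| \leq (4/\eps)\|s-t\|$ for all $s,t \in K$. Every sum $\sum_{n \in F} g_n$ with $F$ finite thus lies in $(4/\eps)W$, which is bounded in $[W]$. This contradicts Theorem \ref{thm:BP}.
\end{proof}

\begin{theorem} \label{thm:G}
Suppose $Y^*$ is isomorphic to $\ell^1$. After an equivalent renorming, $Y$ is a subspace of a Banach space $G$ with the following properties.
\begin{enumerate}
\item $G^*$ is separable and $G$ forces $c_0$.
\item $Y$ has a normalized shrinking basis $(y_k)_{k \geq 1}$ whose coefficient functionals extend to functionals $y_k^* \in G^*$ that separate the points of $G$.
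\item With $P_ng := \sum_{k \leq n} y_k^*(g)y_k$ for $g \in G$, the norms of $P_n$, $I - P_n$, and $y_k^*$ are at most 1 for all $n \geq 0$ and $k \geq 1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $j: Y \to G_1$ be the embedding given by Proposition \ref{prop:embed}. The space $Y^{**}$ is isomorphic to $\ell^\infty$ and hence injective. So there is an operator $V: G_1 \to Y^{**}$ such that $Vj$ is the canonical inclusion. Let $G := V(G_1)$, normed as a quotient of $G_1$. Then (1) holds. The inclusions $Y \to G \to Y^{**}$ are bounded, so $G$ induces an equivalent norm on $Y$.

By Theorem \ref{thm:JRZ}, $Y$ has a shrinking basis $(y_k)$. Its coefficient functionals act on $Y^{**}$ and hence on $G$. They separate points because their span is dense in $Y^*$. The maps $P_n$ are uniformly bounded from $Y^{**}$ to $Y$, and therefore from $G$ to $G$. Put $P_\infty := I$ and renorm $G$ by $\sup_{0 \leq m < n \leq \infty} \|(P_n - P_m)g\|$. Each $P_n - P_m$ is now a contraction. Normalizing the $y_k$ gives (2) and (3).
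\end{proof}

\section{The Counterexample} \label{sec:main}
This section contains the proof of Theorem \ref{thm:main}. We define the spaces, deduce the theorem from three propositions, and then prove the propositions in turn. Throughout, \textbf{fix a space} $\boldsymbol{Y}$ that contains no copy of $c_0$ and whose dual is isomorphic to $\ell^1$, along with $G$, $y_k$, $y_k^*$, and $P_n$ from Theorem \ref{thm:G}. Renorming $Y$ does not affect the statement to be proved. Note that $G \neq Y$, since $G$ contains $c_0$.

\begin{definition}
Let $\Lambda_k := \{-1,1\}$ if the scalars are real, and let $\Lambda_k$ be the group of $2^k$-th roots of unity if they are complex. Let $\boldsymbol{\Delta} := \prod_{k \geq 1} \Lambda_k$, a compact metrizable group, and let $\boldsymbol{\lambda}$ be its completed Haar probability measure. A \textbf{node} of length $|\sigma| = n \geq 0$ is an element $\sigma \in \prod_{k \leq n} \Lambda_k$. We write $\omega|n := (\omega_1,\dots,\omega_n)$ for $\omega \in \Delta$, and $\boldsymbol{N_\sigma} := \{\omega \in \Delta : \omega|n = \sigma\}$. For $k \geq 1$, the $k$-th \textbf{shell} about $\omega$ is
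$$\boldsymbol{\Delta_k(\omega)} := N_{\omega|(k-1)} \setminus N_{\omega|k}.$$
\end{definition}

The shells about $\omega$ partition $\Delta \setminus \{\omega\}$. If $\eta \in \Delta_l(\omega)$, then
\begin{equation} \label{eq:shells}
\omega \in \Delta_l(\eta), \qquad N_{\eta|l} \sbs \Delta_l(\omega), \qquad \Delta_k(\eta) = \Delta_k(\omega) \text{ for } k<l.
\end{equation}

\begin{definition}
For $\omega \in \Delta$, define $\boldsymbol{R_\omega}: G \to \ell^\infty(\Delta;G)$ by
$$(R_\omega g)(\eta) := \begin{cases} g & \eta = \omega, \\ P_{k-1}g + \eta_k\overline{\omega}_k\, y_k^*(g)y_k & \eta \in \Delta_k(\omega). \end{cases}$$
Then $\|R_\omega\| \leq 2$. Let $\boldsymbol{E}$ be the closed linear span of $\bigcup_\omega R_\omega(G)$ in $\ell^\infty(\Delta;G)$.
\end{definition}

\begin{definition} \label{def:X}
We define sets $\boldsymbol{W_m} \sbs E$ by recursion on $m \geq 0$.
\begin{itemize}
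\item $W_0 := \bigcup_{\omega \in \Delta} R_\omega(\frac{1}{2}B_G)$.
\item For $\omega \in \Delta$ and $n \geq 0$, $\boldsymbol{W_{m+1}(\omega,n)}$ consists of the sums $\sum_{k>n} f_k$ with finitely many nonzero terms, where $f_k \in W_m$ and $f_k$ vanishes outside $\Delta_k(\omega)$.
\item $W_{m+1} := \bigcup_{\omega \in \Delta} W_{m+1}(\omega,0)$.
\end{itemize}
The summands have disjoint supports, so $0 \in W_m \sbs B_E$ for all $m$. Let $\boldsymbol{W}$ be the closed absolutely convex hull of $\bigcup_m 2^{-m}W_m$ in $E$, and set $\boldsymbol{X} := [W]$.
\end{definition}

We have $W_m \sbs 2^{m+1}B_X$. In particular, each $R_\omega$ maps $G$ into $X$ with norm at most 4.

The idea is the following. Every $f \in X$ takes values in $Y$ outside a countable set, so integration against $\lambda$ gives an $L(X,Y)$-valued measure. Its density would have to be $\omega \mapsto (f \mapsto f(\omega))$. But no point evaluation maps all of $X$ into $Y$, because a copy of $G$ has been attached at every point. These copies also make operators $X \to Y$ compact along each single branch $\omega$. The sets $W_m$ let us pass from a branch to a neighborhood of it, and from there to all of $\Delta$.

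\subsection{Proof of the Main Theorem}

\begin{theorem} \label{thm:main}
Let $Y$ be a Banach space that contains no copy of $c_0$ and whose dual is isomorphic to $\ell^1$. Then there are an Asplund space $X$ of density $\cc$ that forces $c_0$ and a separable closed subspace $H \sbs X^*$ with the following property. Every closed subspace $M$ with $H \inj Y \sbs M \sbs K(X,Y)$ fails the RNP, the Krein-Milman property, the weak RNP, the near RNP, and, for complex scalars, the analytic RNP.
\end{theorem}

\begin{proof}
Take $X$ from Definition \ref{def:X}. By Proposition \ref{prop:Asplund}, $W$ is a bounded subset of an Asplund space. So $X$ is Asplund by Theorem \ref{thm:interp}(\ref{it:Asplund}). It forces $c_0$ by Proposition \ref{prop:forces}. The space $E$ is the closed span of $\cc$ vectors, so $X$ has cardinality $\cc$. If $g \in G \setminus Y$ and $\omega \neq \eta$, evaluation at $\omega$ shows $\|R_\omega g - R_\eta g\|_X \geq \mathrm{dist}(g,Y)$. Hence the density of $X$ is exactly $\cc$. The space $H$ is given in Definition \ref{def:H}, and the assertion about $M$ is Proposition \ref{prop:fails}.
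\end{proof}

\subsection{The Asplund Property}
For a node $\sigma$ of length $k-1$, define a continuous function $\boldsymbol{h_\sigma}: \Delta \to Y$ by $h_\sigma(\eta) := \one_{N_\sigma}(\eta)\eta_ky_k$.

\begin{lemma} \label{lem:branch}
Let $\omega \in \Delta$ and $g \in G$.
\begin{enumerate}
\item \label{it:tail} $R_\omega(g - P_ng)$ vanishes outside $N_{\omega|n}$ for every $n$.
\item \label{it:h} $R_\omega y_k = \overline{\omega}_k h_{\omega|(k-1)}$ for every $k$. In particular, $\|h_\sigma\|_X \leq 4$ for every node $\sigma$.
\item \label{it:head} If $\eta \in \Delta_l(\omega)$, then $R_\eta P_lg = R_\omega g'$ for some $g' \in G$ with $\|g'\| \leq 2\|g\|$.
\item \label{it:a} There are functionals $\boldsymbol{a_\sigma} \in B_{E^*}$, indexed by the nodes, such that $a_\sigma(h_\sigma) = 1$ and $y_k^*(f(\eta)) = \eta_k a_{\eta|(k-1)}(f)$ for all $f \in E$, $\eta \in \Delta$, and $k \geq 1$.
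\end{enumerate}
\end{lemma}

\begin{proof}
Considering separately the cases $\eta \notin N_{\omega|(k-1)}$, $\eta \in \Delta_k(\omega)$, and $\eta \in N_{\omega|k}$, we find that
\begin{equation} \label{eq:coord}
y_k^*\big((R_\omega g)(\eta)\big) = \eta_k\overline{\omega}_k\, y_k^*(g)\one_{N_{\omega|(k-1)}}(\eta).
\end{equation}
The $y_k^*$ separate the points of $G$, so (\ref{it:tail}) and (\ref{it:h}) follow. If $\eta \in \Delta_l(\omega)$, then (\ref{it:h}) gives $R_\eta y_k = R_\omega y_k$ for $k<l$ and $R_\eta y_l = \overline{\eta}_l\omega_l R_\omega y_l$. So (\ref{it:head}) holds with $g' = P_{l-1}g + \overline{\eta}_l\omega_l\, y_l^*(g)y_l$. Finally, \eqref{eq:coord} shows that $\overline{\eta}_k\, y_k^*(f(\eta))$ depends on $\eta$ only through $\eta|(k-1)$ when $f = R_\omega g$, and hence when $f$ is any element of $E$. We take this number as the definition of $a_{\eta|(k-1)}(f)$, which proves (\ref{it:a}).
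\end{proof}

Let $\rho: G \to G/Y$ be the quotient map, and put $\boldsymbol{\Theta}f := \rho \circ f$ for $f \in E$. Since
\begin{equation} \label{eq:Theta}
\Theta R_\omega g = \one_{\{\omega\}}\rho(g),
\end{equation}
$\Theta$ is a contraction from $E$ into $c_0(\Delta;G/Y)$.

\begin{prop} \label{prop:Asplund}
$E$ is an Asplund space.
\end{prop}

\begin{proof}
Let $E_0 \sbs E$ be the closed span of the $h_\sigma$. We first show that $E_0^*$ is separable. The contraction $\pi_nf := P_n \circ f$ fixes $h_\sigma$ if $|\sigma|<n$ and annihilates it otherwise, so it is a finite rank operator on $E_0$. Regard $E_0$ as a subspace of $C(\Delta \times B_{Y^*})$, where $B_{Y^*}$ carries the weak* topology. For any sequence $f_n \in B_{E_0}$ and any $(\omega,y^*) \in \Delta \times B_{Y^*}$,
$$|y^*((f_n - \pi_nf_n)(\omega))| \leq \|y^* \circ (I-P_n)|_Y\| \to 0,$$
because the basis is shrinking. By dominated convergence, $f_n - \pi_nf_n$ is weakly null. As the sequence $(f_n)$ was arbitrary, $\|\varphi - \pi_n^*\varphi\| \to 0$ for every $\varphi \in E_0^*$. Hence $E_0^*$ is separable.

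Next, let $f = \sum_{\omega \in F} R_\omega g_\omega$ with $F \sbs \Delta$ finite. By Lemma \ref{lem:branch}, each $R_\omega P_ng_\omega$ lies in $E_0$, and for large $n$ the functions $R_\omega(g_\omega - P_ng_\omega)$ have disjoint supports. Moreover, $\limsup_n \|g - P_ng\| \leq \|\rho(g)\|$ for every $g \in G$, since the contractions $I-P_n$ tend to 0 pointwise on $Y$. Therefore
$$\mathrm{dist}(f,E_0) \leq 2\max_{\omega \in F}\|\rho(g_\omega)\| = 2\|\Theta f\|.$$
By density, $\mathrm{dist}(f,E_0) \leq 2\|\Theta f\|$ for all $f \in E$. Since $\Theta$ vanishes on $E_0$, it induces an isomorphic embedding of $E/E_0$ into $c_0(\Delta;G/Y)$.

Now let $E_1 \sbs E$ be a separable closed subspace, which we may assume contains $E_0$. Then $E_1/E_0$ embeds into $c_0(\N;G/Y)$, whose dual is separable. Both $E_0^*$ and $(E_1/E_0)^*$ are separable, and so $E_1^*$ is too.
\end{proof}

\subsection{Compactness of Operators}

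\begin{prop} \label{prop:forces}
$X$ forces $c_0$.
\end{prop}

\begin{proof}
Let $U: X \to Z$ be an operator, where $Z$ contains no copy of $c_0$. For $m \geq 1$ and $\omega \in \Delta$, we claim that
\begin{equation} \label{eq:local}
r_m(\omega,n) := \sup\{\|Uf\| : f \in W_m(\omega,n)\} \to 0 \quad \text{as } n \to \infty.
\end{equation}
These numbers decrease with $n$. If their limit were positive, we could successively choose $f^1,f^2,\ldots \in W_m(\omega,0)$ that use pairwise disjoint finite sets of shells and satisfy $\inf_j \|Uf^j\| > 0$. Every finite sum of distinct $f^j$ is again in $W_m(\omega,0)$, which is bounded in $X$. This contradicts Theorem \ref{thm:BP} and proves the claim.

We now show by induction on $m$ that $U(W_m)$ is relatively compact. Let $V_m(\omega,n)$ be the part of $W_m$ that comes from points of $N_{\omega|n}$. That is, $V_m(\omega,n)$ is the union over $\eta \in N_{\omega|n}$ of the sets $R_\eta(\frac12 B_G)$ if $m = 0$, and of the sets $W_m(\eta,0)$ if $m \geq 1$. It is enough to prove the following local statement.
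\begin{itemize}
\item[($*$)] For every $\omega \in \Delta$ and $\eps > 0$, there are $n$ and a compact set $C \sbs Z$ with $U(V_m(\omega,n)) \sbs C + \eps B_Z$.
\end{itemize}
Indeed, for each $\eps$, finitely many of the resulting sets $N_{\omega|n}$ cover $\Delta$. The corresponding sets $V_m(\omega,n)$ cover $W_m$, so $U(W_m)$ is totally bounded.

Let $m = 0$. Take $g \in \frac12 B_G$ and $\eta \in N_{\omega|n} \setminus \{\omega\}$, so that $\eta \in \Delta_l(\omega)$ for some $l>n$. By Lemma \ref{lem:branch}(\ref{it:head}), $R_\eta P_lg \in R_\omega(B_G)$. The remainder $R_\eta(g - P_lg)$ belongs to $W_0$, and it vanishes outside $\Delta_l(\omega)$ by Lemma \ref{lem:branch}(\ref{it:tail}) and \eqref{eq:shells}. Thus it belongs to $W_1(\omega,n)$. Including the trivial case $\eta = \omega$, we obtain
$$V_0(\omega,n) \sbs R_\omega(B_G) + W_1(\omega,n).$$
The operator $UR_\omega$ is compact because $G$ forces $c_0$. Together with \eqref{eq:local}, this gives ($*$).

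Let $m \geq 1$, and assume $U(W_{m-1})$ is relatively compact. Take $\eta \in N_{\omega|n}$ and $f = \sum_k f_k \in W_m(\eta,0)$, written as in Definition \ref{def:X}. If $\eta = \omega$, then $\sum_{k>n} f_k \in W_m(\omega,n)$. Otherwise $\eta \in \Delta_l(\omega)$ for some $l>n$, and we write
$$f = \Big(f_l + \sum_{k \leq n} f_k\Big) + \sum_{n<k<l} f_k + \sum_{k>l} f_k.$$
The first term is a sum of $n+1$ elements of $W_{m-1}$. By \eqref{eq:shells}, the second is in $W_m(\omega,n)$. The third is in $W_m$ and vanishes outside $N_{\eta|l} \sbs \Delta_l(\omega)$, so it is in $W_{m+1}(\omega,n)$. Hence
$$V_m(\omega,n) \sbs \underbrace{W_{m-1} + \dots + W_{m-1}}_{n+1} + W_m(\omega,n) + W_{m+1}(\omega,n).$$
Choosing $n$ with $r_m(\omega,n) + r_{m+1}(\omega,n) \leq \eps$ gives ($*$) and completes the induction.

The set $2^{-m}W_m$ is contained in $W \cap 2^{-m}B_E$, so its radius in $X$ tends to 0 by Lemma \ref{lem:interp}(\ref{it:top}). It follows that $U(\bigcup_m 2^{-m}W_m)$ is relatively compact, and then so is its absolutely convex hull. By the same lemma, the absolutely convex hull of $\bigcup_m 2^{-m}W_m$ is dense in $W$ for the norm of $X$. Thus $U(W)$ is relatively compact, and $U$ is compact by Theorem \ref{thm:interp}(\ref{it:compact}).
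\end{proof}

\subsection{Atomless Measures as Compact Operators}

\begin{definition} \label{def:H}
Regard the $a_\sigma$ as functionals on $X$, and let $\boldsymbol{H}$ be their closed span in $X^*$. It is separable because there are countably many nodes. For a node $\sigma$ of length $n$, put
$$\boldsymbol{S_\sigma} := \sum_{k=1}^n \sigma_k\, a_{\sigma|(k-1)} \otimes y_k \in H \otimes Y.$$
Each $R_\omega g$ is a Borel function with countable range, so each $f \in E$ is a bounded Borel function with separable range. For a finite scalar Borel measure $\mu$ on $\Delta$, we may therefore define $\boldsymbol{T_\mu}: X \to G$ by the Bochner integral $T_\mu f := \int f \, d\mu$. Clearly $\|T_\mu\| \leq \|\mu\|$.
\end{definition}

By Lemma \ref{lem:branch}, $S_\sigma f = P_n(f(\eta))$ whenever $|\sigma| = n$ and $\eta \in N_\sigma$. From this and the same lemma we get
\begin{equation} \label{eq:norms}
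\|S_\sigma\| \leq 1, \qquad \tfrac14 \leq \|a_\sigma\|_{X^*} \leq 1,
\end{equation}
and
\begin{equation} \label{eq:PnT}
P_nT_\mu = \sum_{|\sigma| = n} \mu(N_\sigma)S_\sigma.
\end{equation}
Since the $y_k^*$ separate points, an operator $T: X \to G$ is determined by the sequence $(P_nT)_n$.

\begin{lemma} \label{lem:atomless}
$T_\mu$ maps $X$ into $Y$ if and only if $\mu$ is atomless. In that case, $\|T_\mu - P_nT_\mu\| \to 0$ and $T_\mu \in H \inj Y$.
\end{lemma}

\begin{proof}
For $f \in X$, the function $\Theta f$ has countable support, so
$$\rho(T_\mu f) = \int \Theta f \, d\mu = \sum_{\omega \in \Delta} \mu(\{\omega\})(\Theta f)(\omega).$$
This vanishes if $\mu$ is atomless. If $\mu(\{\omega\}) \neq 0$, then by \eqref{eq:Theta} it does not vanish for $f = R_\omega g$ with $g \in G \setminus Y$. When $T_\mu$ maps into $Y$, it is compact by Proposition \ref{prop:forces}. Then $P_nT_\mu \to T_\mu$ in norm, and $P_nT_\mu \in H \otimes Y$ by \eqref{eq:PnT}.
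\end{proof}

\begin{prop} \label{prop:fails}
Let $M$ be a closed subspace with $H \inj Y \sbs M \sbs K(X,Y)$. Then $M$ fails the RNP, the Krein-Milman property, the weak RNP, the near RNP, and, for complex scalars, the analytic RNP.
\end{prop}

\begin{proof}
\emph{The RNP and the weak RNP.} By Lemma \ref{lem:atomless}, $Au := T_{u\lambda}$ defines a contraction $A: L^1(\lambda) \to M$. Suppose the measure $B \mapsto A\one_B$ has a Pettis density $\Phi: \Delta \to M$. Applying the functional $T \mapsto y_k^*(Th_\sigma)$ gives
$$\int_B y_k^*(\Phi(\omega)h_\sigma) \, d\lambda(\omega) = \int_B y_k^*(h_\sigma(\omega)) \, d\lambda(\omega)$$
for all measurable $B$. There are countably many pairs $(k,\sigma)$, so for some $\omega$ we have $\Phi(\omega)h_\sigma = h_\sigma(\omega)$ for all $\sigma$. Then $\Phi(\omega)$ maps the bounded sequence $(h_{\omega|(k-1)})_k$ to the 1-separated sequence $(\omega_ky_k)_k$. This is impossible for a compact operator. So $M$ fails the weak RNP and hence the RNP, and $A$ is not representable.

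\emph{The Krein-Milman property.} Let $C$ be the set of all $T_\mu$ with $\mu$ an atomless probability measure. This is a nonempty bounded convex subset of $M$. Suppose $T_{\mu_j} \in C$ converges to $T \in M$. After passing to a subsequence, $\mu_j$ converges weak* to a probability measure $\mu$. The sets $N_\sigma$ are clopen, so \eqref{eq:PnT} gives $P_nT = P_nT_\mu$ for all $n$. Thus $T = T_\mu$, and $\mu$ is atomless by Lemma \ref{lem:atomless}. Hence $C$ is closed.

Suppose $T_\mu \in C$ is an extreme point, and let $\omega$ be in the support of $\mu$. Let $\mu_n$ be $\mu$ conditioned on $N_{\omega|n}$. Either $\mu = \mu_n$, or $\mu$ is a proper convex combination of $\mu_n$ and another atomless probability measure. In both cases $T_\mu = T_{\mu_n}$. By \eqref{eq:PnT}, $P_nT_\mu = S_{\omega|n} = P_nT_{\delta_\omega}$ for every $n$. So $T_{\delta_\omega} = T_\mu$ maps into $Y$, which contradicts Lemma \ref{lem:atomless}.

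\emph{The near RNP.} The measure space $(\Delta,\lambda)$ is isomorphic to $[0,1]$, and $A$ is not representable. So it is enough to show that $AD$ is representable for every Dunford-Pettis contraction $D: L^1[0,1] \to L^1(\lambda)$. As $C(\Delta)$ is separable, there is a weak*-measurable family $(\mu_t)_{t \in [0,1]}$ in $B_{C(\Delta)^*}$ such that
\begin{equation} \label{eq:kernel}
\int \phi \cdot Du \, d\lambda = \int_0^1 u(t)\mu_t(\phi) \, dt \qquad (\phi \in C(\Delta),\ u \in L^1[0,1]).
\end{equation}
We use the argument of Wiener's lemma to see that almost every $\mu_t$ is atomless. For a character $\chi$ of $\Delta$, put $u_\chi(t) := \mu_t(\chi)$. By \eqref{eq:kernel}, $\|u_\chi\|_2^2 = \int \chi \cdot D\overline{u_\chi} \, d\lambda$. The set $D(B_{L^\infty})$ is compact, so the Riemann-Lebesgue lemma holds uniformly on it. Hence, for each $\eps>0$, only finitely many $\chi$ have $\|u_\chi\|_2 > \eps$. Let $\Gamma_n$ be the set of characters that depend only on the first $n$ coordinates. Parseval's identity on $\prod_{k \leq n} \Lambda_k$ gives
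$$\int_0^1 \sum_{|\sigma| = n} |\mu_t(N_\sigma)|^2 \, dt = \frac{1}{|\Gamma_n|}\sum_{\chi \in \Gamma_n} \|u_\chi\|_2^2 \to 0.$$
The lower limit of the integrand is at least $\sup_\omega |\mu_t(\{\omega\})|^2$. By Fatou's lemma, $\mu_t$ is atomless for almost every $t$. Lemma \ref{lem:atomless} and \eqref{eq:PnT} now show that $t \mapsto T_{\mu_t} = \lim_n P_nT_{\mu_t}$ is almost everywhere a bounded, strongly measurable $M$-valued function. By \eqref{eq:PnT} and \eqref{eq:kernel}, $P_n\int_0^1 u(t)T_{\mu_t} \, dt = P_n(ADu)$ for all $n$ and $u$. So this function represents $AD$.

\emph{The analytic RNP.} Let the scalars be complex. For $z \in \T^\N$, let $\omega_k(z)$ be a point of $\Lambda_k$ nearest to $z_k$, chosen as a Borel function of $z_k$. Then $|z_k - \omega_k(z)| \leq 2^{-k}\pi$. The $M$-valued martingale
$$F_n(z) := \sum_{k=1}^n z_k \, a_{\omega(z)|(k-1)} \otimes y_k$$
has the form required in Edgar's theorem. By \eqref{eq:norms}, $\|F_n(z) - S_{\omega(z)|n}\| \leq \pi$, so $\|F_n(z)\| \leq 1 + \pi$. Also by \eqref{eq:norms}, every increment has norm at least $1/4$. The martingale is bounded and converges nowhere, so $M$ fails the analytic RNP.
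\end{proof}

\section{Spaces of Small Density}
We turn to the positive result. The proof follows the separable case (\cite{DM}, \cite[Section 3]{R}), except that the set on which we first obtain a density need not be measurable.

\begin{theorem} \label{thm:small}
Question \ref{q:DM} has a positive answer whenever the density of $X$ is less than $\covN$.
\end{theorem}

\begin{proof}
Let $X$ and $Y$ be as in Question \ref{q:DM}, let $D \sbs X$ be dense with $|D| < \covN$, and let $A: L^1[0,1] \to K(X,Y)$ be a contraction. The operators $A\one_I$, with $I$ a dyadic interval, span a dense subspace of the range of $A$. They are compact, so we may replace $Y$ by the closed span of their ranges and assume that $Y$ is separable. The closed span $F \sbs X^*$ of the ranges of their adjoints is also separable. Put
$$\mathcal{K} := \{T \in K(X,Y) : T^*(Y^*) \sbs F\}.$$
The adjoint of a compact operator is weak*-to-norm continuous on $B_{Y^*}$. So $\mathcal{K}$ embeds isometrically into $C(B_{Y^*};F)$, and it is a separable Banach space. Let $(\varphi_i)$ be weak*-dense in $B_{Y^*}$. The map
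$$J: B_{\mathcal{K}} \to F^\N, \qquad J(T) := (T^*\varphi_i)_i,$$
is a continuous injection between Polish spaces. By the Lusin-Souslin theorem (\cite[Section 15.A]{Kechris}), its range is Borel and its inverse is Borel measurable.

For $t \in [0,1)$, let $A_n(t) := 2^nA\one_I$, where $I$ is the half-open dyadic interval of length $2^{-n}$ containing $t$. This is a martingale with values in $B_{\mathcal{K}}$. Since $X^*$ has the RNP, $A_n(t)^*\varphi_i$ converges almost everywhere to a Borel function $v_i: [0,1) \to F$, and $\int_I v_i = (A\one_I)^*\varphi_i$ for all dyadic $I$. Put $v := (v_i)_i$. Since $Y$ has the RNP, $A_n(t)x$ converges almost everywhere for each $x \in D$.

Let $\Omega$ be the set of $t$ such that $A_n(t)x$ converges for all $x \in D$ and $A_n(t)^*\varphi_i \to v_i(t)$ for all $i$. For $t \in \Omega$, the operators $A_n(t)$ converge pointwise on $X$ to a contraction $T: X \to Y$ with $T^*\varphi_i = v_i(t)$. By hypothesis, $T$ is compact. Weak*-to-norm continuity then gives $T^*(B_{Y^*}) \sbs F$. Thus $v(t) \in J(B_{\mathcal{K}})$.

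It follows that the Borel set $B := \{t : v(t) \notin J(B_{\mathcal{K}})\}$ is disjoint from $\Omega$, and so it is covered by fewer than $\covN$ null sets. If $B$ had positive measure, its rational translates would cover almost all of $\R$. Since $\covN$ is uncountable, $\R$ would then be covered by fewer than $\covN$ null sets. Hence $B$ is null. The function $J^{-1} \circ v$ is therefore defined almost everywhere, bounded, and strongly measurable. Its integral over a dyadic interval $I$ equals $A\one_I$, because the adjoints of these two operators agree at every $\varphi_i$. So it represents $A$.
\end{proof}

\section{Open Questions}
Our results leave three questions that we have not been able to answer.

\begin{question}
What is the least density of a space $X$ in a counterexample to Question \ref{q:DM}?
\end{question}

\begin{question}
Under the hypotheses of Question \ref{q:DM}, can $K(X,Y)$ contain a copy of $L^1[0,1]$?
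\end{question}

\begin{question}
If $H$ and $Y$ both have the RNP and the Schur property, must $H \inj Y$ have the RNP?
\end{question}

By Theorems \ref{thm:main} and \ref{thm:small}, the cardinal in the first question lies between $\covN$ and $\cc$. The last question has a positive answer when $H$ embeds into the dual of an Asplund space $X$. Indeed, every operator from $X$ to a Schur space is compact, and Schur spaces are weakly sequentially complete, so Theorem \ref{thm:known} applies.

\end{document}
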